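\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\am}{\alpha_{\min}}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{var}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[First passage times of perpetuity sequences]{Exact asymptotics for first passage times of perpetuity sequences at every speed}
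\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_u$ be the first time at which the perpetuity sequence
$$Y_n=B_1+A_1B_2+\dots+(A_1\cdots A_{n-1})B_n$$
exceeds $u$. Under moment assumptions and a mild continuity assumption, which allows $B$ to be signed and to depend on $A$, we find the exact asymptotics of $\P[\tau_u=\lfloor\log u/\rho\rfloor]$ for every speed $\rho>0$. There is a critical speed, determined by the first ladder epoch of $Y_n$. Above it the formula of Buraczewski, Damek and Zienkiewicz holds, with an explicit constant. Below it the exponent changes and the factor $(\log u)^{-1/2}$ disappears. The transition has a Gaussian profile. Without any continuity assumption we prove a local limit theorem for $\tau_u$, and we show that the critical speed remains the threshold for their formula to hold in mean.
\end{abstract}

\maketitle

\section{Introduction}

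\subsection{Perpetuities and their first passage times}
Let $(A_n,B_n)$ be independent copies of a vector $(A,B)$ with law $\mu$ on $(0,\infty)\times\R$. Put $\Pi_0=1$, $Y_0=M_0=0$ and
$$
\Pi_n=A_1\cdots A_n,\qquad Y_n=\sum_{k=1}^n\Pi_{k-1}B_k,\qquad M_n=\max\{0,Y_1,\dots,Y_n\}.
$$
The perpetuity sequence $Y_n$ is the present value of a stream of payments under random discounting, and
$$\tau_u=\inf\{n\ge1:\ Y_n>u\}$$
is the ruin time for the initial capital $u$. Background and applications can be found in \cite{BDM}.

Write $\l(s)=\E A^s$ and $\L=\log\l$. Let $\am$ be the minimizer of $\l$, and $\lm=\l(\am)$. If $\l(\a_0)=1$ for some $\a_0>0$, the theory of Kesten \cite{Ke} and Goldie \cite{Go} gives $\P[\tau_u<\infty]\sim c_0u^{-\a_0}$. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} showed that, given ruin, $\tau_u$ is asymptotically normal around $\log u/\rho_0$, where $\rho_0=\L'(\a_0)$. They also computed the asymptotics of $\P[\tau_u\le\log u/\rho]$ for $\rho>\rho_0$.

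The pointwise problem was taken up by Buraczewski, Damek and Zienkiewicz \cite{BDZ}. For $\rho=\L'(\a)>0$ let
$$\ov\a=\a-\L(\a)/\rho,\qquad k_u=\log u/\rho,\qquad \Theta(u)=k_u-\lfloor k_u\rfloor .$$
Their Theorem 1.6 states that
\begin{equation}\label{eq:bdz}
\P\big[\tau_u=\lfloor k_u\rfloor\big]\sim\frac{C\,\l(\a)^{-\Theta(u)}}{\sqrt{\log u}}\,u^{-\ov\a},\qquad u\to\infty,
\end{equation}
provided that $\am\le1$ or $\l(\a)>\l(1)$. Besides moment and support conditions, they assume that $A$ has a density $f_A$ and that $\mu\le f_A(a)da\,\nu(db)$ for a probability measure $\nu$. As both sides are probability measures, their continuity hypotheses amount to
\begin{equation}\label{eq:indep}
A,B\text{ are independent and } f_A(a)\le C(1+a)^{-D}\text{ for some }D>1+\a .
\end{equation}
Mentemeier and Xiao \cite{MX} obtained \eqref{eq:bdz} without a density, and also for matrices, when $B\ge0$ and $\rho>\rho_0$. For random walks the analogous formula is valid at all speeds, see Lalley \cite{La} and Buraczewski and Ma\'slanka \cite{BM}. For perpetuities it is not: lower bounds of a larger order were found in \cite{BCDZ,BDZ} for $B>0$ and small $\rho$. To our knowledge the true order was not known there, nor was the range of validity of \eqref{eq:bdz} for signed $B$. This paper answers both questions and removes the independence assumption.

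\subsection{Main results}
The following hypotheses are in force throughout:
\begin{align}
\label{H1}&\E\log A<0\text{ and the law of $\log A$ is nonlattice};\\
\label{H2}&\rho=\L'(\a)>0\text{ and }\E A^{\a+\eps}+\E|B|^{\a+\eps}<\infty\text{ for some }\eps>0;\\
\label{H3}&\P[\tau_u<\infty]>0\text{ for every }u>0.
\end{align}
Thus $0<\am<\a$ and $\lm<1$. For the first theorem we need one of two continuity conditions:
\begin{align}
\label{R1}&A\text{ has a density, and }\P[\Pi_nx+Y_n=x]=0\text{ for all }n\ge1,\ x\in\R;\\
\label{R2}&\text{the conditional law of $B$ given $A$ has a density a.s.}
\end{align}
The critical value of $\l(\a)$ is
$$
\theta=\begin{cases}\lm&\text{if }\am\le1,\\[2pt]
\max\Big\{\lm,\ \limsup\limits_{n\to\infty}\big(\E[M_n-M_{n-1}]\big)^{1/n}\Big\}&\text{if }\am>1.\end{cases}
$$
It will be computed from the first ladder epoch $T=\inf\{n:Y_n>0\}$, through the function
$$F(z)=\E\big[z^T\,\Pi_T;\ T<\infty\big].$$

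Let $\P_s$ be the measure under which the pairs $(A_n,B_n)$ are i.i.d.\ with law $\l(s)^{-1}a^s\mu(da,db)$. Under $\P_\a$ the sums $W_n=\sum_{j\le n}B_j/\Pi_j$ converge a.s.\ to a limit $W$. With $W_*=\inf_{n\ge1}W_n$ we define
$$
c(\a)=\frac1\a\,\E_\a\big[W^\a-(W-W_*)^\a;\ W_*>0\big]\in[0,\infty].
$$
Finally, $\s^2=\L''(\a)$, $x_n(u)=(\log u-n\rho)/(\s\sqrt n)$, and $\Phi$ is the standard normal distribution function.

\begin{thm}\label{thm1}
Assume \eqref{H1}--\eqref{H3} and either \eqref{R1} or \eqref{R2}.

{\rm(i)} If $\l(\a)>\theta$, then $0<c(\a)<\infty$ and, as $n\to\infty$, uniformly in $u>0$,
\begin{equation}\label{eq:fast}
\P[\tau_u=n]=\frac{\l(\a)^nu^{-\a}}{\s\sqrt{2\pi n}}\Big(c(\a)\,e^{-x_n(u)^2/2}+o(1)\Big).
\end{equation}
In particular \eqref{eq:bdz} holds with $C=c(\a)\sqrt{\rho/(2\pi\s^2)}$.

{\rm(ii)} Let $\l(\a)\le\theta$. Suppose that $\l(\b)=\theta$ for some $\b\ge\a$ which satisfies \eqref{H2} in place of $\a$. Then there is $C_*\in(0,\infty)$ such that, as $u\to\infty$, uniformly in $n\ge1$,
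\begin{equation}\label{eq:slow}
\P[\tau_u=n]=C_*\,\theta^nu^{-\b}\bigg(\Phi\bigg(\frac{n\L'(\b)-\log u}{\sqrt{n\L''(\b)}}\bigg)+o(1)\bigg).
\end{equation}
In particular, if $\l(\a)<\theta$, then
$$\P\big[\tau_u=\lfloor k_u\rfloor\big]\sim C_*\,\theta^{-\Theta(u)}\,u^{-\b+(\log\theta)/\rho}.$$
If $\l(\a)=\theta$, the same holds with $C_*/2$ in place of $C_*$.

{\rm(iii)} Let $\am>1$. Then $\l(\a)>\theta$ if and only if $F(1/\l(\a))<1$. If $\theta>\lm$, then $\theta$ is the unique positive solution of $F(1/\theta)=1$.
\end{thm}

The second theorem describes what remains true without \eqref{R1} and \eqref{R2}. Let $\mathcal R(u)$ be the ratio of the left side of \eqref{eq:bdz} to the right side, taken with $C=1$.

\begin{thm}\label{thm2}
Assume only \eqref{H1}--\eqref{H3}.

{\rm(i)} There is $r_0<1$, depending only on $\mu$, such that the conclusions of Theorem \ref{thm1}{\rm(i)} hold whenever $\l(\a)>r_0$.

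{\rm(ii)} If $\l(\a)>\theta$, then $0<c(\a)<\infty$ and \eqref{eq:bdz} holds in mean:
$$\lim_{v\to\infty}\int_v^{2v}\Big|\mathcal R(u)-c(\a)\sqrt{\rho/(2\pi\s^2)}\Big|\,\frac{du}u=0 .$$

{\rm(iii)} If $\l(\a)<\theta$, then $c(\a)=\infty$ and $\mathcal R(u)\to\infty$.

{\rm(iv)} If $\l(\a)>\theta$, \eqref{eq:indep} holds and $\E(B^+)^{\ov\a+\eps}<\infty$ for some $\eps>0$, then \eqref{eq:bdz} holds.
\end{thm}

\subsection{Some comments}
\begin{itemize}
\item Under \eqref{R1} or \eqref{R2}, the two theorems show that \eqref{eq:bdz} holds \emph{if and only if} $\l(\a)>\theta$. If $\a_0$ exists and satisfies \eqref{H2}, the exponent $\b$ in Theorem \ref{thm1}(ii) always exists, so every $\rho\in(0,\rho_0]$ is covered.

\item Let $\am>1$. Since $M_n-M_{n-1}\le\Pi_{n-1}B_n^+$, we have $\theta\le\l(1)$, with equality if $B\ge0$. If instead $\P[A<1,B<0]>0$, then $F(1/\l(1))=\P_1[T<\infty]<1$. Indeed, under $\P_1$ the series $\sum\Pi_{k-1}|B_k|$ converges, so a long initial run of such pairs keeps $Y_n$ negative forever with positive probability. By Theorem \ref{thm1}(iii), $\theta<\l(1)$ in this case. Thus for signed $B$ the range of \eqref{eq:bdz} can be strictly larger than that in \cite{BDZ}.

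\item Let $A$ have a density, not necessarily bounded. Then \eqref{R1} holds if $\mu$ charges no line. It also holds if $B=x-yA$ with $x\ne y$ (for instance $B=1$ or $B=A$), and if $A$ has a conditional density given $B$ and $\P[B=0]=0$. In each of these cases $\P[Az+B=z]=0$ for all $z$, and $\Pi_nz+Y_n$ has no atoms for $n\ge2$. Condition \eqref{R2} allows $A$ to be discrete.

\item The fixed point condition in \eqref{R1} cannot be omitted. Example \ref{ex1} satisfies all hypotheses of \cite[Theorem 1.6]{BDZ}, has $\P[B=0]>0$, and violates \eqref{eq:bdz}. That theorem therefore needs an additional assumption. Either $\P[B=0]=0$ or the moment condition of Theorem \ref{thm2}(iv) is enough. Example \ref{ex2} shows that convergence in mean in Theorem \ref{thm2}(ii) cannot in general be replaced by pointwise convergence.

\item For $\a=\a_0$, Theorem \ref{thm2}(i) is a local version of the central limit theorem of \cite{BCDZ}, valid for all nonlattice laws.

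\item Two questions are left open. We do not know whether the density of $A$ can be dropped from \eqref{R1}. If $\l(\a)<\theta$ and the tails are too heavy for $\b$ to exist, we prove only Theorem \ref{thm2}(iii).
\end{itemize}

As in \cite{BCDZ,BDZ}, we separate the last few steps before $\tau_u$ from the rest of the path. The new point is that the error is controlled by the decay rate of $\sup_u\P[\tau_u=n]$ alone. We bound this rate by Fourier analysis, and then extract the leading term $\theta^n$ from a renewal equation for ladder epochs. Conditioning on products of the $A_k$ to create a convolution structure is a device known for self-similar measures, see \cite{SSS}. The iteration in Lemma \ref{lem:conc} is in the spirit of Liu \cite{Liu}. Representations of the Kesten--Goldie constant akin to our formula for $c(\a)$ appear in \cite{CV,ESZ}.

\section{Local estimates for random walks}

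We write $\F_k$ for the $\s$-field of the first $k$ pairs, $\Var f$ for the total variation of a function $f$, and $\wh f(\xi)=\int e^{i\xi u}f(u)du$. Constants $C$ may change from line to line but never depend on $n$ or $u$. We use three classical results. Part (a) below is Stone's local limit theorem \cite{St}. Parts (b) and (c) are the inequalities of Kolmogorov--Rogozin and Esseen, see \cite{Pe}.

\begin{lem}\label{lem:cl}
{\rm(a)} If $f$ is Riemann integrable with compact support in $(0,\infty)$, then, uniformly in $u>0$,
$$\s\sqrt{2\pi n}\;\E_\a f(u/\Pi_n)=e^{-x_n(u)^2/2}\int_0^\infty f(t)\frac{dt}t+o(1),\qquad n\to\infty.$$
{\rm(b)} $\P_s[y\le\log\Pi_k\le y+1]\le C/\sqrt{k+1}$ for all $y\in\R$, $k\ge0$ and all $s$ in a neighborhood of $\a$.

{\rm(c)} For every probability measure $\nu$ on $\R$ and every interval $I$ of length $|I|>0$, we have $\nu(I)\le C|I|\int_0^{1/|I|}|\wh\nu(\xi)|d\xi$ with an absolute constant $C$.
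\end{lem}

Fix $0\le\g<\a$. Summing a geometric series in (b) gives, for $s$ near $\a$ and $v>0$,
\begin{equation}\label{eq:geo}
\E_s\big[\Pi_k^{\g-s};\ \Pi_k>v\big]\le Cv^{\g-s}/\sqrt{k+1}.
\end{equation}
Condition on $(A_k,B_k)$, change the measure for the first $k-1$ pairs, and note that $\E[A^\g|B|^{s-\g}]$ is bounded by H\"older's inequality. This yields
\begin{equation}\label{eq:tail}
\E\big[\Pi_k^\g;\ \Pi_{k-1}|B_k|>v\big]\le C\l(s)^kv^{\g-s}/\sqrt k,\qquad k\ge1.
\end{equation}

For $u\in\R$ put
$$\Delta_n=M_n-M_{n-1},\qquad p_n(u)=\P[M_{n-1}\le u<M_n],\qquad U_k=(u-Y_k)/\Pi_k,$$
and $p_0=0$. Then $p_n(u)=\P[\tau_u=n]$ for $u\ge0$ and $p_n(u)=0$ for $u<0$. Moreover $\Var p_n\le2$ and $\int p_n=\E\Delta_n$. For $u\ge0$ and $k<n$,
\begin{equation}\label{eq:markov}
\P[\tau_u=n\,|\,\F_k]={\bf 1}_{\{\tau_u>k\}}\,p_{n-k}(U_k).
\end{equation}

\section{Lower estimates in Theorem \ref{thm1}}

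In this section we count only the paths that stay well below $u$ until shortly before time $n$. No continuity assumption is used. Given $\d>0$ and $0<d\le1-e^{-\d}$, let
$$\zeta=\inf\big\{k\ge1:\ \Pi_{k-1}|B_k|>d\,u\,e^{-\d(n-k)}\big\}.$$
Note that $\zeta>n$ implies $\tau_u>n$.

\begin{prop}\label{prop:low}
Let $\d$ be small enough. For every $L\ge1$ there is $c_L<\infty$ such that, as $n\to\infty$, uniformly in $u>0$,
$$\s\sqrt{2\pi n}\;\l(\a)^{-n}u^\a\,\P[\tau_u=n,\ \zeta>n-L]=c_L\,e^{-x_n(u)^2/2}+o(1).$$
As $L\to\infty$ we have $c_L\uparrow c(\a)$. Moreover $\P_\a[W_*>0]>0$, so that $c(\a)>0$.
\end{prop}

\begin{proof}
{\bf Step 1.} Reverse the order of the first $n$ pairs. This preserves their law and $\Pi_n$. It turns $\Pi_{k-1}B_k/\Pi_n$ into $B_{n-k+1}/\Pi_{n-k+1}$, and $Y_k/\Pi_n$ into $W_n-W_{n-k}$. In particular
\begin{equation}\label{eq:rev}
(\Pi_n,\ Y_n,\ \Delta_n)\stackrel{d}{=}\Big(\Pi_n,\ \Pi_nW_n,\ \Pi_n\big(\min_{1\le j\le n}W_j\big)^+\Big)
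\end{equation}
under $\P$ and under each $\P_s$. Put $t=u/\Pi_n$ and, for $n>L$,
$$V_n=\max\Big\{W_n-\min_{1\le j\le n}W_j,\ \max_{L<j\le n}d^{-1}e^{\d(j-1)}|B_j|/\Pi_j\Big\}.$$
Reversal and a change of measure give
\begin{equation}\label{eq:tilt}
\l(\a)^{-n}u^\a\,\P[\tau_u=n,\ \zeta>n-L]=\E_\a\big[t^\a;\ V_n\le t<W_n\big].
\end{equation}

{\bf Step 2.} If $V_n\le t<W_n$, then $|W_n-W_L|\le te^{-\d L}$, and hence $t\le CW_L$. We have $\E_\a|W_L|^\a<\infty$, because $\E_\a(|B_j|/\Pi_j)^\a=\l(\a)^{-j}\E|B|^\a$. Let $n\ge2L$ and apply \eqref{eq:geo} conditionally on $\F_L$. The part of \eqref{eq:tilt} with $t\notin[1/R,R]$ is at most
$$Cn^{-1/2}\Big(R^{-\a}+\E_\a\big[|W_L|^\a;\ C|W_L|>R\big]\Big).$$
The bracket tends to $0$ as $R\to\infty$.

{\bf Step 3.} Fix $0<\g<\a-\am$. Then $\l(\a-\g)<\l(\a)$ and $\E_\a(|B_j|/\Pi_j)^\g\le C(\l(\a-\g)/\l(\a))^j$. So for small $\d$ the events $E_j=\{|B_j|/\Pi_j>e^{-2\d j}\}$ satisfy $\P_\a[E_j]\le C\kappa^j$ with $\kappa<1$. It follows that $\sum|B_j|/\Pi_j<\infty$ and that $V_n$ has a finite limit $V$, $\P_\a$-a.s.

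Let $L<N<n$ and $E=\bigcup_{N<j\le n}E_j$. Outside $E$ we have $|W_n-W_N|+|V_n-V_N|\le\eps_N:=Ce^{-\d N}$. By Lemma \ref{lem:cl}(b), applied conditionally on $\F_j$,
$$\P_\a\big[E,\ 1/R\le t\le R\big]\le C_R\sum_{N<j\le n}\frac{\kappa^j}{\sqrt{n-j+1}}\le\frac{C_R}{\sqrt n}\sum_{j>N}\sqrt j\,\kappa^j.$$
Up to the errors just estimated, \eqref{eq:tilt} lies between the two quantities
$$\E_\a\big[t^\a;\ 1/R\le t\le R,\ V_N\mp\eps_N\le t<W_N\pm\eps_N\big].$$
Apply Lemma \ref{lem:cl}(a) conditionally on $\F_N$. Replacing $(n,u)$ by $(n-N,u/\Pi_N)$ changes $e^{-x_n(u)^2/2}$ by $o(1)$ uniformly in $u$, and Lemma \ref{lem:cl}(b) justifies dominated convergence. Multiplied by $\s\sqrt{2\pi n}$, the two quantities therefore equal
$$e^{-x_n(u)^2/2}\;\E_\a\int_{1/R}^Rt^{\a-1}{\bf 1}_{\{V_N\mp\eps_N\le t<W_N\pm\eps_N\}}dt+o(1)$$
uniformly in $u$. Letting $N\to\infty$ and then $R\to\infty$ proves the first claim with $c_L=\a^{-1}\E_\a[W^\a-V^\a;\,V<W]$. This is finite, since $V<W$ implies $W\le CW_L$. As $L\to\infty$ we have $V\downarrow W-W_*$, so $c_L\uparrow c(\a)$.

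{\bf Step 4.} Choose $R$ with $\P_\a[\sum_j|B_j|/\Pi_j<R/2]>0$. By \eqref{H3} there is $n$ with $\P[\tau_R=n]>0$. By \eqref{eq:rev}, with positive $\P_\a$-probability $\min_{j\le n}W_j>0$ and $\Pi_nW_n>R$. If in addition the above series, computed for the pairs after time $n$, is smaller than $R/2$, then $W_j>W_n/2$ for all $j>n$. Hence $\P_\a[W_*>0]>0$.
\end{proof}

\section{Upper estimates in Theorem \ref{thm1}}

The aim of this section is a bound that is uniform in the level $u$.

\begin{prop}\label{prop:up}
Assume \eqref{R1} or \eqref{R2}. Then $\sup_up_n(u)\le C_r\,r^n$ for every $r>\theta$.
\end{prop}

The proof rests on three lemmas. The first two do not use \eqref{H1}--\eqref{H3}. We identify $(A_k,B_k)$ with the map $g_k(x)=A_kx+B_k$, so that $g_1\circ\dots\circ g_n(x)=\Pi_nx+Y_n$.

\begin{lem}\label{lem:graph}
Assume \eqref{R1} and let $m\ge2$. There is an event $\Omega_m$ with $\P[\Omega_m]\le1/m!$ which, up to a null set, contains $\{Y_m=H(\Pi_m)\}$ for every Borel function $H$.
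\end{lem}

\begin{proof}
Call the line $\ell(x,y)=\{(a,b):ay+b=x\}$ \emph{heavy} if it has positive $\mu$-measure. Since $\mu$ has no atoms, there are at most countably many heavy lines, and $\mu$-almost every point lies on at most one of them. Call a pair $(g,g')$ \emph{linked} if $g\in\ell(x,y)$ and $g'\in\ell(y,z)$ for some $x,y,z$ such that both lines are heavy.

{\bf Step 1.} We show that $(g_1,g_2)$ is linked a.s.\ on $\{Y_2=H(\Pi_2)\}$. Suppose that the set $E$ of unlinked pairs $((a,b),(a',b'))$ with $b+ab'=H(aa')$ has positive $\mu\otimes\mu$-measure. Given $a,a'$, each of $b,b'$ determines the other. So only atoms of the conditional law of $B$ given $A$ contribute, and these lie on countably many Borel graphs. Since $A$ has a density, there are Borel functions $\phi,\psi$ and a set $E'\subset\R^2$ of positive Lebesgue measure such that
$$(s,t)\mapsto\big((e^s,\phi(s)),(e^t,\psi(t))\big)$$
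maps $E'$ into $E$, and maps its non-null subsets onto sets of positive $\mu\otimes\mu$-measure. On $E'$ we have $\phi(s)+e^s\psi(t)=H(e^{s+t})$.

Take a square $I_1\times I_2$ in which $E'$ has density greater than $0.999$. For every small $h$, both $(s+h,t)$ and $(s,t+h)$ belong to $E'$ for at least $99\%$ of the points $(s,t)$ of the square. At such points
$$e^{-s}\big(\phi(s+h)-\phi(s)\big)=\psi(t+h)-e^h\psi(t).$$
The left side depends only on $s$ and the right side only on $t$. By Fubini's theorem there is a number $w(h)$ equal to the left side on $99\%$ of $I_1$ and to the right side on $99\%$ of $I_2$. For small $h,h'$ we can therefore find $s$ at which $\phi(s+h+h')-\phi(s)$ can be computed in both orders. This gives
$$w(h)+e^hw(h')=w(h')+e^{h'}w(h).$$
Hence $w(h)=y(1-e^h)$ for a constant $y$.

Put $\omega_1(s)=\phi(s)+ye^s$ and $\omega_2(t)=e^{-t}(y-\psi(t))$. We have shown that $\omega_i(\cdot+h)=\omega_i$ on $99\%$ of $I_i$, for each small $h$. By Fubini's theorem again, the countably many non-null level sets of $\omega_i$ cover $99\%$ of $I_i$. So $E'$ meets some product $\{\omega_1=x\}\times\{\omega_2=z\}$ in a non-null set. The corresponding pairs lie in $\ell(x,y)\times\ell(y,z)$ and have positive measure. They are therefore linked, a contradiction.

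{\bf Step 2.} Let $\Omega_m$ be the event that $(g_i,g_{i+1})$ is linked for all $i<m$. If all maps other than $g_i,g_{i+1}$ are fixed, the equation $Y_m=H(\Pi_m)$ takes the form $B_i+A_iB_{i+1}=\wt H(A_iA_{i+1})$. By Step 1, $\{Y_m=H(\Pi_m)\}\subset\Omega_m$ up to a null set.

A.s.\ on $\Omega_m$ there are $x_0,\dots,x_m$ such that each $g_k$ lies on the heavy line $\ell(x_{k-1},x_k)$. If $x_i=x_j$ for some $i<j$, then $g_{i+1}\circ\dots\circ g_j$ fixes $x_i$ with positive probability, contrary to \eqref{R1}. So the $x_k$ are distinct. Consequently the $m$ lines are distinct, and their order is determined by the set they form. Summing over all sets of $m$ heavy lines,
$$\P[\Omega_m]\le\sum_{\{\ell_1,\dots,\ell_m\}}\mu(\ell_1)\cdots\mu(\ell_m)\le\frac1{m!}.\qedhere$$
\end{proof}

\begin{lem}\label{lem:four}
Let $(A_k,B_k,J_k)$ be i.i.d., where $J_k$ is integer valued and the law of $(A_k,B_k)$ satisfies \eqref{R1} or \eqref{R2}. Let $\G_m=\s(\Pi_m,J_1+\dots+J_m)$. Then for $m\ge2$
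$$\limsup_{|\xi|\to\infty}\ \E\Big|\E\big[e^{i\xi Y_{m+1}}\,\big|\,\G_{m+1}\big]\Big|\le(m!)^{-1/2}.$$
\end{lem}

\begin{proof}
Under \eqref{R2}, $Y_{m+1}$ has a conditional density given $\Pi_{m+1}$. This remains true after conditioning on a further discrete variable. The limit is then $0$ by the Riemann--Lebesgue lemma.

Assume \eqref{R1}. Let $\nu$ be the conditional law of $Y_m$ given $\G_m$. Let $X$ be the difference of two conditionally independent variables with law $\nu$, and let $A$ be independent of $(\nu,X)$. Write $Y_{m+1}=B_1+A_1Y'_m$ and condition additionally on $(A_1,B_1,J_1)$. The expectation in the lemma is then at most
$$\E|\wh\nu(\xi A)|\le\big(\E e^{i\xi AX}\big)^{1/2}.$$
Since $A$ has a density, the right side tends to $\P[X=0]^{1/2}$. Let $H(\Pi_m,J_1+\dots+J_m)$ be a measurably chosen largest atom of $\nu$ (any point, if there is no atom). By Lemma \ref{lem:graph},
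$$\P[X=0]\le\E\max_y\nu(\{y\})=\P\big[Y_m=H(\Pi_m,J_1+\dots+J_m)\big]\le1/m!\,.\qedhere$$
\end{proof}

\begin{lem}\label{lem:conc}
Assume \eqref{R1} or \eqref{R2}, and let $\eta>0$. The following bounds are uniform in $u\in\R$ and $n$.

{\rm(a)} If $0<\g<\min\{1,\a\}$, then $\P[U_n\in I]\le C(\eta^n+\l(\g)^n|I|^\g)$ for every interval $I$.

{\rm(b)} If $\am>1$, then $\E f(U_n)\le C(\|f\|_1+\eta^n\Var f)$ for every $f\ge0$.
\end{lem}

\begin{proof}
The law of $g_1^{-1}$ also satisfies \eqref{R1} or \eqref{R2}. Let $\wt\Pi_n=1/\Pi_n$ and $\wt Y_n$ be the product and the perpetuity built from the maps $g_k^{-1}$. Then $U_n=g_n^{-1}\circ\dots\circ g_1^{-1}(u)$ has the law of $\wt Y_n+\wt\Pi_nu$. Put
$$\psi_n(\xi)=\E\big|\E[e^{i\xi\wt Y_n}\,|\,\wt\Pi_n]\big|.$$
Let $0<\g\le\a$. We may assume that $\eta<\l(\g)$. By Lemma \ref{lem:four} there are $m$ and $R$ such that $\psi_m(\xi)\le\eta^m$ for $|\xi|\ge R$. Write $\wt Y_{n+m}=\wt Y_n+\wt\Pi_n\wt Y'_m$. The two summands are independent given the products of the two blocks. Hence
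\begin{align*}
\psi_{n+m}(\xi)&\le\E\Big[\big|\E[e^{i\xi\wt Y_n}|\wt\Pi_n]\big|\;\psi_m(\xi\wt\Pi_n)\Big]\\
&\le\eta^m\psi_n(\xi)+\P\big[\Pi_n>|\xi|/R\big]\le\eta^m\psi_n(\xi)+R^\g\l(\g)^n|\xi|^{-\g}.
\end{align*}
Iteration gives $\psi_n(\xi)\le C(\eta^n+\l(\g)^n|\xi|^{-\g})$. Lemma \ref{lem:cl}(c), applied conditionally on $\wt\Pi_n$, shows that $\P[U_n\in I]\le C|I|\int_0^{1/|I|}\psi_n$. This proves (a).

For (b) take $\g=\am>1$. Since $\psi_n\le1$ and $\lm<1$, we get $\P[U_n\in I]\le C(\eta^n+|I|)$. Partition $\R$ into intervals $I_j$ of length $\eta^n$. Then
$$\E f(U_n)\le C\eta^n\sum_j\sup_{I_j}f\le C(\|f\|_1+\eta^n\Var f).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\am\le1$ and $\g<\am$. By Lemma \ref{lem:conc}(a),
$$p_n(u)\le\P[0\le U_{n-1}<B_n]\le C\big(\eta^n+\l(\g)^n\E|B|^\g\big).$$
Take $\eta\le\theta$ and let $\g\uparrow\am$.

Let $\am>1$ and $m=\lceil\eps n\rceil$. By \eqref{eq:markov} and Lemma \ref{lem:conc}(b),
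$$p_n(u)\le\E p_{n-m}(U_m)\le C(\E\Delta_{n-m}+\eta^m).$$
Choose $\eps$ with $\theta^{1-\eps}<r$, and then $\eta<1$ with $\eta^\eps\le r$.
\end{proof}

\section{Ladder epochs}

We now show that when $\theta>\lm$, the term of order $\theta^n$ in $p_n$ is separated from the rest by an exponential gap.

\begin{prop}\label{prop:gap}
Assume \eqref{R1} or \eqref{R2}, and $\am>1$. Then $F(z)<1$ for $0<z<1/\theta$. If moreover $\theta>\lm$, then $F(1/\theta)=1$ and there is $r<\theta$ such that
$$\sup_u|p_n(u)-\theta p_{n-1}(u)|\le Cr^n .$$
In that case $\theta^{-n}p_n$ converges uniformly to a function $p_*\ge0$ which is positive on a set of positive Lebesgue measure.
\end{prop}

\begin{proof}
{\bf Step 1. The renewal equation.} Let $\chi_n(u)=\P[T=n,\ 0\le u<Y_n]$. For $u\ge0$ we have $\tau_u\ge T$, and $M_T=Y_T>0$. Therefore, for all $u\in\R$,
\begin{equation}\label{eq:ren}
p_n(u)=\chi_n(u)+\sum_{k=1}^{n-1}\E\Big[p_{n-k}\Big(\frac{u-Y_k}{\Pi_k}\Big);\ T=k\Big].
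\end{equation}
Integrating in $u$, we see that $S(z)=\sum_nz^n\E\Delta_n$ satisfies $S=G+FS$, where $G(z)=\E[z^TY_T;T<\infty]$. By \eqref{H3}, $\P[T=1]=\P[B>0]>0$. For $0<z<1/\theta$ we have $S(z)<\infty$ and $G(z)>0$, so $F(z)<1$.

From now on $\theta>\lm$. The letter $r$ denotes a number in $(0,\theta)$ which will be increased finitely many times. Put $Z_n=\Pi_{n-1}(A_n+|B_n|)$. On $\{T=n\}$ both $\Pi_n$ and $Y_n$ are at most $Z_n$. Let $0<\g\le\am$. Splitting according to whether $Z_n\le e^{-\d n}$, we get
$$\E[Z_n^\g;\ T=n]\le e^{-\g\d n}p_n(0)+Ce^{(\am-\g)\d n}\lm^n .$$
Take $\d$ small and use Proposition \ref{prop:up}. For each such $\g$ we obtain
\begin{equation}\label{eq:mom}
\E[Z_n^\g;\ T=n]\le Cr^n .
\end{equation}
Thus $F$ and $G$ have radii of convergence larger than $1/\theta$, while that of $S=G\sum_{j\ge0}F^j$ equals $1/\theta$. It follows that $F(1/\theta)=1$. The coefficients of $F$ are nonnegative and the coefficient of $z$ is positive. So $1/\theta$ is a simple zero of $1-F$, and it is the only zero in $|z|\le1/\theta$. Hence
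\begin{equation}\label{eq:scalar}
\E\Delta_n=m_*\theta^n+O(r^n),\qquad m_*>0.
\end{equation}

{\bf Step 2. Low frequencies.} Put $q_n=p_n-\theta p_{n-1}$ and $e_n=\wh\chi_n-\theta\wh\chi_{n-1}$, with $\chi_0=0$. By \eqref{eq:ren},
\begin{equation}\label{eq:renF}
\wh q_n=e_n+\sum_{k=1}^{n-1}L_k\wh q_{n-k},\qquad L_k\phi(\xi)=\E\big[e^{i\xi Y_k}\Pi_k\,\phi(\Pi_k\xi);\ T=k\big].
\end{equation}
By \eqref{eq:scalar}, $|\wh q_n(0)|\le Cr^n$. Let $\g=\min\{1,\am-1\}$ and
$$b_n=\sup_{\xi\ne0}|\xi|^{-\g}\,|\wh q_n(\xi)-\wh q_n(0)|.$$
Since $|e^{iy}-1|\le2|y|^\g$, we have
\begin{align*}
|\wh\chi_n(\xi)-\wh\chi_n(0)|&\le2|\xi|^\g\,\E[Z_n^{1+\g};T=n],\\
|e^{i\xi Y_k}\wh q_j(\Pi_k\xi)-\wh q_j(0)|&\le|\xi|^\g\big(b_j\Pi_k^\g+2|\wh q_j(0)|\,Y_k^\g\big).
\end{align*}
Together with \eqref{eq:mom} and \eqref{eq:renF}, this gives
$$b_n\le Cr^n+\sum_{k=1}^{n-1}\E[\Pi_k^{1+\g};T=k]\;b_{n-k}.$$
The function $\Psi(s)=\E[\theta^{-T}\Pi_T^s;T<\infty]$ is convex, $\Psi(1)=1$, and
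$$\Psi(\am)=\sum_k(\lm/\theta)^k\,\P_{\am}[T=k]<1.$$
So $\Psi(1+\g)<1$. By \eqref{eq:mom}, $\sum_kr^{-k}\E[\Pi_k^{1+\g};T=k]<1$ for $r$ close to $\theta$. Induction now gives $b_n\le Cr^n$. Consequently
\begin{equation}\label{eq:lowf}
|\wh q_n(\xi)|\le Cr^n(1+|\xi|^\g).
\end{equation}

{\bf Step 3. High frequencies.} Let $\|\phi\|=\sup_\xi|\xi|^{3/4}|\phi(\xi)|$. We have $|\wh\chi_n(\xi)|\le\E[\min\{Y_n,2/|\xi|\};T=n]$ and $\|L_k\phi\|\le\E[\Pi_k^{1/4};T=k]\,\|\phi\|$. By \eqref{eq:mom} with exponent $1/4$ we can fix $r<\theta$ such that \eqref{eq:lowf} holds, $\|e_n\|\le Cr^n$, and
$$Q:=\E\big[r^{-T}\Pi_T^{1/4};\ T<\infty\big]<\infty .$$
In particular all $\|\wh q_n\|$ are finite, by \eqref{eq:renF}.

Let $\wt\P$ be the measure under which $(A_k,B_k,J_k)$ are i.i.d.\ with
$$\wt\E f(A_1,B_1,J_1)=Q^{-1}\,\E\big[r^{-T}\Pi_T^{1/4}f(\Pi_T,Y_T,T);\ T<\infty\big].$$
The $\wt\P$-law of each $(\Pi_n,Y_n)$ is absolutely continuous with respect to a countable mixture of the $\P$-laws of the pairs $(\Pi_m,Y_m)$. So the new law of $(A_1,B_1)$ inherits \eqref{R1} or \eqref{R2}. By Lemma \ref{lem:four} there are $N$ and $R$ such that
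$$Q^N\,\wt\E\big|\wt\E[e^{i\xi Y_N}|\G_N]\big|\le1/2\qquad\text{for }|\xi|\ge R.$$
Iterate \eqref{eq:renF} $N$ times. With $J=J_1+\dots+J_N$ this gives
$$r^{-n}\wh q_n(\xi)=\wt e_n(\xi)+Q^N\,\wt\E\Big[e^{i\xi Y_N}\,\Pi_N^{3/4}\,r^{-(n-J)}\wh q_{n-J}(\Pi_N\xi);\ J<n\Big],$$
where $\|\wt e_n\|\le C(1+Q+\dots+Q^{N-1})$. Inside the expectation, every factor except $e^{i\xi Y_N}$ is $\G_N$-measurable. We condition on $\G_N$ when $|\xi|\ge R$, and use \eqref{eq:lowf} when $|\xi|<R$. The result is
$$r^{-n}\|\wh q_n\|\le C+\tfrac12\max_{j<n}r^{-j}\|\wh q_j\|.$$
So $\|\wh q_n\|\le Cr^n$. Together with \eqref{eq:lowf} this yields
\begin{equation}\label{eq:allf}
|\wh q_n(\xi)|\le Cr^n\min\{1,|\xi|^{-3/4}\},\qquad\text{and hence}\qquad\|q_n\|_2\le Cr^n.
\end{equation}

{\bf Step 4. The uniform bound.} Let $m=\lceil\eps n\rceil\le n-2$. By \eqref{eq:markov}, $q_n(u)=\E[q_{n-m}(U_m);\tau_u>m]$ for $u\ge0$. The variations of the functions $q_j^2$ are uniformly bounded, so Lemma \ref{lem:conc}(b) gives
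$$q_n(u)^2\le\E\big[q_{n-m}(U_m)^2\big]\le C\big(r^{2(n-m)}+\eta^m\big).$$
Choose $\eps$ with $r^{1-\eps}<\theta$, and then $\eta<1$ with $\eta^\eps\le r^2$. This proves the required bound.

It follows that $\theta^{-n}p_n=\sum_{k\le n}\theta^{-k}q_k$ converges uniformly to some $p_*\ge0$. By \eqref{eq:allf} it also converges in $L^2$, and its Fourier transforms converge uniformly. Their limit is continuous and equals $m_*>0$ at the origin. Hence $p_*\ne0$ in $L^2$.
\end{proof}

\section{Asymptotics}

The next lemma converts uniform exponential bounds into exact asymptotics. It uses only \eqref{H1}--\eqref{H3}.

\begin{lem}\label{lem:tr}
Let $z\ge0$ and $q_n=p_n-zp_{n-1}$. Suppose that $\sup_u|q_n(u)|\le Cr^n$ for some $0<r<\l(\a)$. Then
\begin{equation}\label{eq:trb}
|q_n(u)|\le C\l(s)^nu^{-s}/\sqrt n
\end{equation}
for all $n\ge1$, $u>0$ and all $s$ in a neighborhood of $\a$. Moreover there is $c\in\R$ such that, as $n\to\infty$, uniformly in $u>0$,
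\begin{equation}\label{eq:tra}
\s\sqrt{2\pi n}\;\l(\a)^{-n}u^\a q_n(u)=c\,e^{-x_n(u)^2/2}+o(1).
\end{equation}
If $z=0$, then $c=c(\a)$.
\end{lem}

\begin{proof}
Choose $\d$ so small that Proposition \ref{prop:low} applies and $re^{s\d}/\l(s)\le\kappa<1$ for $s$ near $\a$. Let $d=1-e^{-\d}$ and
$$q_{n,L}(u)=\P[\tau_u=n,\ \zeta>n-L]-z\,\P[\tau_u=n-1,\ \zeta>n-L].$$
The event $\{\zeta=k\}$ belongs to $\F_k$. For $k\le n-2$, its contribution to $q_n(u)$ equals $\E[q_{n-k}(U_k);\zeta=k,\tau_u>k]$, by \eqref{eq:markov}. For $k=n-1$ and $k=n$ the contribution is at most $(1+z)\P[\zeta=k]$ in absolute value. Using \eqref{eq:tail} with $\g=0$, and $n/k\le n-k+1$, we get
\begin{align*}
|q_n(u)-q_{n,L}(u)|&\le C\sum_{k\le n-L}r^{n-k}\,\P\big[\Pi_{k-1}|B_k|>d\,u\,e^{-\d(n-k)}\big]\\
&\le C\,\frac{\l(s)^nu^{-s}}{\sqrt n}\sum_{m\ge L}\sqrt{m+1}\;\kappa^m .
\end{align*}
Since $q_{n,0}=0$, this proves \eqref{eq:trb}.

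For $L\ge2$, Proposition \ref{prop:low} applies to both terms of $q_{n,L}$. In the second term we use $(n-1,L-1,de^{-\d})$ in place of $(n,L,d)$. So \eqref{eq:tra} holds for $q_{n,L}$ with some constant $c'_L$, and $c'_L=c_L$ if $z=0$. The last estimate, with $s=\a$ and $u=e^{n\rho}$, shows that $(c'_L)$ is a Cauchy sequence. Letting $L\to\infty$ in the same estimate gives \eqref{eq:tra} with $c=\lim c'_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Step 1.} Part (i) follows from Propositions \ref{prop:low} and \ref{prop:up} and from Lemma \ref{lem:tr} with $z=0$. For $n=\lfloor k_u\rfloor$ we have $x_n(u)\to0$ and $\l(\a)^nu^{-\a}=\l(\a)^{-\Theta(u)}u^{-\ov\a}$, which gives \eqref{eq:bdz}. Part (iii) follows from Proposition \ref{prop:gap}, because $F$ is strictly increasing where it is finite and $\l(\a)\le\theta$ implies $\theta>\lm$.

{\bf Step 2.} In part (ii) we have $\theta>\lm$, and so $\am>1$. Put $\rho_\b=\L'(\b)$, $\s_\b^2=\L''(\b)$ and $y_n=\log u-n\rho_\b$. By Proposition \ref{prop:gap}, Lemma \ref{lem:tr} applies with $\b$ in place of $\a$ and $z=\theta$. Thus, uniformly in $u$,
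\begin{equation}\label{eq:loc}
\theta^{-n}u^\b q_n(u)=\frac1{\s_\b\sqrt{2\pi n}}\Big(c_*\,e^{-y_n^2/(2\s_\b^2n)}+o(1)\Big)
\end{equation}
for some real $c_*$. Take $s=\b+h$ in \eqref{eq:trb}, use $\L(\b+h)\le\L(\b)+h\rho_\b+Ch^2$, and optimize over small $h$. This gives, for some $c'>0$,
\begin{equation}\label{eq:dom}
\theta^{-n}u^\b|q_n(u)|\le Cn^{-1/2}\exp\big(-c'\min\{y_n^2/n,\ |y_n|\}\big).
\end{equation}

Now $\theta^{-n}u^\b p_n(u)=\sum_{k\le n}\theta^{-k}u^\b q_k(u)$. By \eqref{eq:dom}, the sum over all $k$ with $|y_k|>R\sqrt{\log u}$ tends to $0$ as $u\to\infty$ and then $R\to\infty$. There remain $O(\sqrt{\log u})$ terms. By \eqref{eq:loc} they form a Riemann sum for the Gaussian integral in the variable $y_k/(\s_\b\sqrt k)$, with mesh asymptotic to $\rho_\b/(\s_\b\sqrt k)$. Therefore, uniformly in $n$,
$$\theta^{-n}u^\b p_n(u)=\frac{c_*}{\rho_\b}\,\Phi\Big(-\frac{y_n}{\s_\b\sqrt n}\Big)+o(1),\qquad u\to\infty.$$
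For $n=\lfloor k_u\rfloor$ the argument of $\Phi$ tends to $+\infty$ if $\a<\b$, and to $0$ if $\a=\b$. So part (ii) holds with $C_*=c_*/\rho_\b$, once we know that $c_*>0$.

{\bf Step 3.} Let $I_n=\theta^{-n}\int_0^\infty u^{\b-1}p_n(u)du$. Integrating \eqref{eq:loc} against $du/u$, with \eqref{eq:dom} as the dominating bound, gives $I_n-I_{n-1}\to c_*$. Hence $I_n/n\to c_*$.

Next integrate \eqref{eq:ren} against $u^{\b-1}du$. Since $\b>1$ and $Y_T>0$, we obtain
$$I_n\ge D_n+\sum_{k=1}^{n-1}\P_\b[T=k]\,I_{n-k},$$
where the term $k=1$ has supplied the surplus
$$D_n=\theta^{-n}\,\E\Big[A\int_0^\infty\big((Ay+B)^{\b-1}-(Ay)^{\b-1}\big)p_{n-1}(y)\,dy;\ B>0\Big]\ge0.$$
By Fatou's lemma and the last assertion of Proposition \ref{prop:gap}, $\liminf D_n>0$. The ladder epochs, that is, the times $j$ with $\Delta_j>0$, form a renewal process with increments distributed as $T$. Iterating the inequality and using \eqref{eq:rev}, we find
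$$I_n\ge\sum_{j=1}^{n-1}\P_\b[\Delta_j>0]\,D_{n-j}\ge\P_\b[W_*>0]\sum_{j=1}^{n-1}D_j .$$
By Proposition \ref{prop:low}, applied with $\b$, we have $\P_\b[W_*>0]>0$. Hence $c_*>0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of {\rm(i)}]
By Lemma \ref{lem:tr} and Proposition \ref{prop:low}, it is enough to find $r_0<1$ with $\sup_up_n(u)\le Cr_0^n$. For functions on $[0,\infty)$ let $Kf(u)=\E[f(U_1);U_1\ge0]$, so that $Kp_n=p_{n+1}$ for $n\ge1$. Let $w(u)=(1+u)^{-\am}$.

On $\{U_1\ge0\}$ we have $1+u\le(1+U_1)(1+A+|B|)$. By dominated convergence, $Kw(u)/w(u)\to\lm$ as $u\to\infty$. Hence $Kw\le\kappa w+{\bf 1}_{[0,R]}$ for some $\kappa<1$ and $R$. By \eqref{H3} there is $k_0$ with ${\bf 1}_{[0,R]}\le C\sum_{k\le k_0}p_k$. Since $\lm<1$, the series $\sum\Pi_{k-1}|B_k|$ has a finite moment of order $\am$, and so $\P[\tau_u<\infty]\le Cw(u)$. Therefore $H=\sum_{n\ge0}K^nw$ satisfies
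$$(1-\kappa)H(u)\le w(u)+\sum_{n\ge0}K^n{\bf 1}_{[0,R]}(u)\le w(u)+Ck_0\,\P[\tau_u<\infty].$$
Thus $H\le C_1w$ for some $C_1>1$, and $KH=H-w\le r_0H$ with $r_0=1-1/C_1$. As $p_1\le Cw\le CH$, we conclude that $p_n\le Cr_0^nw$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\g=\min\{1,\am\}$. By the definition of $\theta$, and by $\Delta_m\le\Pi_{m-1}|B_m|$ when $\am\le1$, there is $r<\l(\a)$ with $\E\Delta_m^\g\le Cr^m$. Choose $\d$ small, with $\kappa=re^{\a\d}/\l(\a)<1$.

For $k<n$ we have $\Delta_n\le\Pi_k\Delta'_{n-k}$, where $\Delta'_{n-k}$ is built from the pairs after time $k$. Hence
$$\int_v^{2v}{\bf 1}_{\{\tau_u=n\}}\frac{du}u\le\min\{1,\Delta_n/v\}\le\big(\Pi_k\Delta'_{n-k}/v\big)^\g .$$
If $\zeta=k$ for some $u\ge v$, then $\Pi_{k-1}|B_k|>d\,v\,e^{-\d(n-k)}$. So for $L\ge1$, \eqref{eq:tail} gives
\begin{align*}
\int_v^{2v}\P[\tau_u=n,\ \zeta\le n-L]\frac{du}u&\le C\sum_{k\le n-L}r^{n-k}v^{-\g}\,\E\big[\Pi_k^\g;\ \Pi_{k-1}|B_k|>d\,v\,e^{-\d(n-k)}\big]\\
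&\le C\,\frac{\l(\a)^nv^{-\a}}{\sqrt n}\sum_{m\ge L}\sqrt{m+1}\;\kappa^m .
\end{align*}
Combine this with Proposition \ref{prop:low}. Taking $v=e^{n\rho}$ shows that $(c_L)$ is bounded, so $0<c(\a)<\infty$. With $P_n(u)=\s\sqrt{2\pi n}\,\l(\a)^{-n}u^\a p_n(u)$, letting $L\to\infty$ gives
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\ \sup_{v>0}\int_v^{2v}\big|P_n(u)-c(\a)e^{-x_n(u)^2/2}\big|\frac{du}u=0 .
\end{equation}
On $[v,2v]$ the integer $\lfloor k_u\rfloor$ takes a bounded number of values, and (ii) follows.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Here $\a>\am>1$ and $\theta=\limsup(\E\Delta_n)^{1/n}$. On $\{W_*>0\}$ we have $W^\a-(W-W_*)^\a\ge W^{\a-1}W_*$. Fix $\eps>0$ with $\P_\a[W_*>\eps]>0$. Suppose that $\min_{j\le n}W_j>0$, and that the variable $W_*$ built from the pairs after time $n$ exceeds $\eps$. Then $W_*=\min_{j\le n}W_j$ and $W\ge\eps/\Pi_n$. By independence and \eqref{eq:rev},
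$$c(\a)\ge C^{-1}\,\E_\a\Big[\Pi_n^{1-\a}\big(\min_{j\le n}W_j\big)^+\Big]=C^{-1}\l(\a)^{-n}\,\E\Delta_n$$
for every $n$. Hence $c(\a)=\infty$, and $\mathcal R(u)\to\infty$ by Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $n=\lfloor k_u\rfloor$. We have $p_n(u)=\E p_{n-1}((u-B)/A)$, and $\P[B>u/2]=o(u^{-\ov\a}/\sqrt{\log u})$. For $v>0$,
$$\s\sqrt{2\pi(n-1)}\;\l(\a)^{1-n}v^\a\,\E p_{n-1}(v/A)=\int_0^\infty P_{n-1}(v/a)\,a^{1+\a}f_A(a)\frac{da}a .$$
By \eqref{eq:indep}, the suprema of $a^{1+\a}f_A(a)$ over the dyadic intervals are summable. So by \eqref{eq:mean} the right side equals $c(\a)\l(\a)e^{-x_n(v)^2/2}+o(1)$, uniformly in $v$. Put $v=u-B$ and integrate over $\{B\le u/2\}$, where $(u/v)^\a\le2^\a$. Dominated convergence gives $P_n(u)\to c(\a)$, which is \eqref{eq:bdz}.
\end{proof}

\section{Two examples}

\begin{ex}\label{ex1}
Let $\log A$ be normal with mean $-2$ and variance $4$, so that $\L(s)=2s^2-2s$ and $\am=1/2$. Let $B$ be independent of $A$, with $\P[B=0]=0.9$ and $\P[B=k]=ck^{-3}$ for $k=1,2,\dots$ Take $\a=0.51$. Then $\rho=0.04$ and $\ov\a>13$. Conditions \eqref{H1}--\eqref{H3} and \eqref{eq:indep} hold, and so does the support condition of \cite[Theorem 1.6]{BDZ}.

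Let $u$ be a large integer and $n=\lfloor k_u\rfloor\le25\log u$. If $B_1=u$, $B_2=\dots=B_{n-1}=0$ and $B_n>0$, then $\tau_u=n$. Therefore
$$\P[\tau_u=n]\ge0.1\,c\,u^{-3}\,0.9^{\,n}\ge0.1\,c\,u^{-6},$$
and \eqref{eq:bdz} fails.
\end{ex}

\begin{ex}\label{ex2}
Let $B=1$. Let $A=10^{-6}$ with probability $0.9$, let $A=25$ with probability $0.05$, and let $A$ be uniform on $[1,2]$ otherwise. Then $\l(1/2)<1/3$ and $\l(1)>1$. So $\am<1$, and Theorem \ref{thm2}(ii) applies to every $\a>\am$. Take $\a$ so close to $\am$ that $\l(\a)<0.4$ and $\rho<0.5$.

Consider the path on which the first $k$ multipliers equal $25$ and all later ones equal $10^{-6}$. For $n\ge k+2$ let $y_n$ be the value of $Y_{n-1}$ along it, so that $25^k\le y_n\le2\cdot25^k$. The map $n\mapsto\lfloor\log y_n/\rho\rfloor$ is nondecreasing, bounded and at least $k+2$. Hence it has a fixed point $n$. For $u=y_n$ we have $n=\lfloor k_u\rfloor$ and
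$$\P[\tau_u=n]\ge0.05^k\,0.9^n\ge u^{-1}\,0.9^n .$$
Since $(0.9/0.4)^{1/\rho}>e$, the ratio $\mathcal R(u)$ tends to infinity along these levels as $k\to\infty$.
\end{ex}

\end{document}
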